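# Bounded Littlewood identities for Macdonald polynomials over partitions with small 2-core

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift the bounded Hall–Littlewood identities of Jouhet and Zeng, for every bound, to Macdonald polynomial identities with factorised coefficients. In the new identities the condition "all columns are even" is replaced by a condition on the 2-core. Our results include the two bounded and two unbounded Littlewood identities conjectured by Lee, Rains and Warnaar, whose Schur case is due to Albion, and they extend these to odd bounds. The proof characterises Koornwinder averages by three linear equations and solves the equations by a one-variable residue calculation.

## 1. Introduction

Let $x=(x_1,\dots,x_n)$ and let $P_\lambda(x;q,t)$ be the Macdonald polynomial, so that $P_\lambda(x;0,t)$ is the Hall–Littlewood polynomial. Put $\Phi(x)=\prod_{i<j}(1-tx_ix_j)/(1-x_ix_j)$. The main theorem of Jouhet and Zeng [JZ, Theorem 1] states that for $k\ge1$

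$$\sum_{\substack{\lambda_1\le k\\ \lambda'\text{ even}}}\prod_{i=1}^{k-1}(t;t^2)_{m_i(\lambda)/2}\;P_\lambda(x;0,t)=\sum_{\substack{\xi\in\{\pm1\}^n\\ \xi_1\cdots\xi_n=1}}\Phi(x^\xi)\prod_i x_i^{k(1-\xi_i)/2},\tag{1.1}$$

$$\sum_{\lambda_1\le k}\prod_{i=1}^{k-1}(t;t^2)_{\lceil m_i(\lambda)/2\rceil}\;P_\lambda(x;0,t)=\sum_{\xi\in\{\pm1\}^n}\Phi(x^\xi)\prod_i\frac{1-tx_i^{\xi_i}}{1-x_i^{\xi_i}}\,x_i^{k(1-\xi_i)/2}.\tag{1.2}$$

Let $K_\lambda(x;q,t;\mathbf t)$, with $\mathbf t=(t_0,t_1,t_2,t_3)$, be the monic Koornwinder polynomial, and put

$$\mathcal K_m(\mathbf t)=(x_1\cdots x_n)^mK_{(m^n)}(x;q,t;\mathbf t).$$

In a parameter list, $\pm u$ means $u,-u$. For a cell $\square=(i,j)$ of $\lambda$ we write $a=\lambda_i-j$, $l=\lambda'_j-i$, $a'=j-1$ and $l'=i-1$.

### Best previous results

Building on Warnaar [W], Rains and Warnaar [RW, Ch. 4] proved a two-parameter bounded Hall–Littlewood identity with Rogers–Szegő coefficients. They also found $q$-analogues of (1.1) and (1.2), of types $\mathrm D_n$ and $\mathrm B_n$, with coefficients

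$$\prod_{l'\text{ even}}\frac{1-q^{k-a'}t^{l'}}{1-q^{k-a'-1}t^{l'+1}}\prod_{l\text{ even}}\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}.\tag{1.3}$$

Lee, Rains and Warnaar [LRW, Conjectures 9.2, 9.4, 9.5] then conjectured identities of a new kind. They predicted that the Macdonald expansions of $\mathcal K_m(\pm\sqrt q,\pm\sqrt t)$ and $\mathcal K_m(\pm1,\pm\sqrt{qt})$ involve only partitions with empty 2-core, with explicit coefficients. They proved the vanishing for $q=t$, and Albion [A] proved the full identities for $q=t$. Both arguments use Pfaffians and are specific to Schur functions. To my knowledge the conjectures have remained open for general $q,t$. The recent papers [FG, GK] concern a different (spin) deformation of the unbounded identities.

### The new result

Call $u=q^it^j$ *even* or *odd* according to the parity of $i+j$, and write $[u]=u^{1/2}-u^{-1/2}$. Let $[u]_{\rm e}$ equal $[u]$ if $u$ is even and $1$ otherwise. Define $[u]_{\rm o}$ in the same way for odd $u$. Put

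$$w_{\lambda,k}(q,t)=\prod_{\square\in\lambda}\frac{[q^{k-a'}t^{l'}]_{\rm e}\;[q^at^{l+1}]_{\rm o}}{[q^{k-a'-1}t^{l'+1}]_{\rm o}\;[q^{a+1}t^l]_{\rm e}},\qquad \vartheta_\lambda(q,t)=\prod_{\square\in\lambda}\big(q^{-a'}t^{l'}\big)^{(-1)^{a'+l'}}.$$

Let $\mathcal C_0(k)$ and $\mathcal C_1(k)$ be the sets of partitions with $\lambda_1\le k$ whose 2-core is $\emptyset$ and $(1)$, respectively.

**Theorem 1.** *Let $n,k\ge1$ and write $P_\lambda=P_\lambda(x;q,t)$. The following identities hold over $\mathbb Q(q^{1/2},t^{1/2})$.*

*(a) For $k=2m$ and $\varepsilon\in\{1,-1\}$,*

$$\sum_{\lambda\in\mathcal C_0(k)}\vartheta_\lambda^{\varepsilon}\,w_{\lambda,k}P_\lambda=\frac{1+q^{\varepsilon m}}2\,\mathcal K_m(\pm1,\pm\sqrt{qt})+\frac{1-q^{\varepsilon m}}2\prod_i(1-x_i^2)\;\mathcal K_{m-1}(\pm q,\pm\sqrt{qt}).$$

*(b) For $k=2m+1$,*

$$\sum_{\lambda\in\mathcal C_0(k)\cup\mathcal C_1(k)}w_{\lambda,k}P_\lambda=\prod_i(1+x_i)\;\mathcal K_m(1,-q,\pm\sqrt{qt}).$$

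*(c) For $k=2m$,*

$$\sum_{\lambda\in\mathcal C_0(k)}w_{\lambda,k}P_\lambda=\mathcal K_m(\pm\sqrt q,\pm\sqrt t).$$

*(d) For $k=2m+1$,*

$$\sum_{\lambda\in\mathcal C_0(k)}\vartheta_\lambda w_{\lambda,k}P_\lambda+\frac1{q^m\sqrt t}\sum_{\lambda\in\mathcal C_1(k)}\vartheta_\lambda^{-1}w_{\lambda,k}P_\lambda=\prod_i\Big(1+\frac{x_i}{\sqrt t}\Big)\,\mathcal K_m(\sqrt t,-q\sqrt t,\pm\sqrt q).$$

The theorem relates to earlier work as follows.

- At $q=0$, parts (a) and (b) give (1.1) for every $k$, and (1.2) follows by setting one variable equal to $1$ (§6.1).
- Part (c), and the combination of the two cases of (a) that isolates $\mathcal K_m(\pm1,\pm\sqrt{qt})$, are the two bounded identities conjectured in [LRW], in a different normalisation. Their limits are the conjectured unbounded identities (§6.2).
- The separate cases of (a) and the odd-bound identities (b) and (d) go beyond those conjectures. To my knowledge they are new even for $q=t$.

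Theorem 1 is a different deformation from the one with coefficients (1.3), and neither specialises to the other. Up to signs and monomials, (1.3) is what $w_{\lambda,k}$ becomes if parity is measured by the $t$-degree alone. We do not treat the branching rule also conjectured in [LRW].

The passage from bounded identities to Koornwinder averages is due to Rains and Warnaar [RW]. The operator $X$ of §3 was used by Rains [R] and by Rains and Vazirani [RV] to find the nonzero values of vanishing integrals. The new ingredients are the uniqueness theorem of §3 and the residue calculation of §4.

## 2. Reduction to vanishing integrals

We recall some facts from [K] and [RW, Ch. 2]. Let $f$ be a Laurent polynomial in $v_1,\dots,v_M$ that is invariant under permutations and inversions. Let $\langle f\rangle_{\mathbf t}$ be the coefficient of $K_0=1$ in its Koornwinder expansion. For $0<q,t<1$ and $-1<t_r<1$, this is the mean of $f$ for the probability measure on the unit torus with density proportional to

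$$\Delta=\prod_{i}\frac{(v_i^{\pm2};q)_\infty}{\prod_{r=0}^3(t_rv_i^{\pm1};q)_\infty}\prod_{i<j}\frac{(v_i^{\pm1}v_j^{\pm1};q)_\infty}{(tv_i^{\pm1}v_j^{\pm1};q)_\infty}.$$

As usual, the product over all choices of signs is taken.

The $K_\lambda$ are eigenfunctions of an operator that is triangular on orbit sums and has entries polynomial in $q^{\pm1},t,t_r$. Its eigenvalues are

$$\sum_{i=1}^M\Big(q^{-1}t_0t_1t_2t_3\,t^{2M-i-1}(q^{\lambda_i}-1)+t^{i-1}(q^{-\lambda_i}-1)\Big).$$

So $K_\lambda$ and $\langle f\rangle_{\mathbf t}$ are rational in the parameters, and they stay defined under any specialisation that keeps the eigenvalues distinct. Reduction modulo $t^M$ shows that this holds if $t$ is an indeterminate dividing $t_0t_1t_2t_3$, and $q$ is an indeterminate or lies in $(0,1)$. This covers all specialisations in §§1–5, including those with $q$ and $t$ interchanged.

Let $R\subseteq\{0,1\}$ and $N=2M+|R|\ge1$. Obtain $\mathbf t^R$ from $\mathbf t$ by replacing $t_r$ with $tt_r$ for each $r\in R$. For a symmetric Laurent polynomial $f(y_1,\dots,y_N)$ put

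$$I_R(f)=\Big\langle f\big(v_1,v_1^{-1},\dots,v_M,v_M^{-1},(t_r^{-1})_{r\in R}\big)\Big\rangle_{\mathbf t^R}.$$

We use two parameter sets:

$$\text{I}:\ \mathbf t=(\sqrt q,-\sqrt q,\sqrt t,-\sqrt t),\qquad\qquad \text{II}:\ \mathbf t=(1,-1,\sqrt{qt},-\sqrt{qt}).$$

**Theorem 2.** *Let $\lambda$ be a partition with at most $N$ parts, and let $\theta=\vartheta_{\lambda'}(t,q)$. Then $I_R(P_\lambda(y;q,t))=0$ unless the 2-core of $\lambda$ is $\emptyset$ or $(1)$. In those cases it equals $w_{\lambda',N}(t,q)$ times the entry below.*

| $\mathbf t$ | $R$ | $N$ | 2-core $\emptyset$ | 2-core $(1)$ |
|---|---|---|---|---|
| I | $\emptyset$ | $2m$ | $1$ | $0$ |
| I | $\{1\}$ | $2m+1$ | $\theta$ | $-q^{-1/2}t^{-m}\theta^{-1}$ |
| II | $\emptyset$ | $2m$ | $(\theta+t^m\theta^{-1})/(1+t^m)$ | $0$ |
| II | $\{0,1\}$ | $2m$ | $(\theta-t^m\theta^{-1})/(1-t^m)$ | $0$ |
| II | $\{1\}$ | $2m+1$ | $1$ | $-1$ |

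*Proof that Theorem 2 implies Theorem 1.* The dual Cauchy identity [Mac, VI (5.4)] and Mimachi's identity [Mi] are

$$\sum_\lambda(-1)^{|\lambda|}P_\lambda(x;q,t)P_{\lambda'}(y;t,q)=\prod_{i,j}(1-x_iy_j),$$

$$\sum_{\lambda\subseteq(M^n)}(-1)^{|\lambda|}K_{(M^n)-\lambda}(x;q,t;\mathbf t)K_{\lambda'}(v;t,q;\mathbf t)=\prod_{i,j}(x_i+x_i^{-1}-v_j-v_j^{-1}).$$

Let a bar denote the interchange of $q$ and $t$. Apply $\bar I_R$ to the first identity, and use the second to evaluate the right side. This gives

$$\sum_{\lambda_1\le N}(-1)^{|\lambda|}\,\overline{I_R(P_{\lambda'})}\;P_\lambda(x;q,t)=\prod_{i}\prod_{r\in R}\big(1-x_i/\bar t_r\big)\cdot\mathcal K_M\big(\overline{\mathbf t^R}\big).\tag{2.1}$$

Take $N=k$. Rows 1, 2 and 5 of the table give (c), (d) and (b). Adding rows 3 and 4 with weights $(1+q^{\varepsilon m})/2$ and $(1-q^{\varepsilon m})/2$ gives (a). ∎

## 3. Three equations that determine the average

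Theorem 2 is an identity of rational functions. We may therefore fix a real $q\in(0,1)$ and keep $t$ indeterminate. Put $\tau=t^{1/4}$, $\mathcal O=\mathbb R[[\tau]]$ and $\mathbb F=\mathbb R((\tau))$.

Let $V_{\mathcal O}\subset V$ be the symmetric Laurent polynomials in $y_1,\dots,y_N$ over $\mathcal O$ and $\mathbb F$. Call a linear functional $L:V\to\mathbb F$ *bounded* if $\tau^jL(V_{\mathcal O})\subseteq\mathcal O$ for some $j$.

### 3.1 Macdonald operators

Let $E$ be multiplication by $y_1\cdots y_N$. Define $P_\lambda$ for all dominant (weakly decreasing) $\lambda\in\mathbb Z^N$ by $P_{\lambda+(1^N)}=EP_\lambda$. By the tableau formula [Mac, VI (7.13′)], the $P_\lambda$ form an $\mathcal O$-basis of $V_{\mathcal O}$.

Put $z_i=q^{\lambda_i}t^{(N+1)/2-i}$ and $p_{\pm1}=\sum_iy_i^{\pm1}$, and let $\mathbf e_i$ be the $i$th unit vector. Let $P^\circ_\lambda$ be the value of $P_\lambda$ at $y_i=t^{(N+1)/2-i}$, and put $\tilde P_\lambda=P_\lambda/P_\lambda^\circ$. The evaluation and Pieri formulas [Mac, VI.6] read

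$$P^\circ_\lambda=\prod_{i<j}\prod_{h=0}^{\lambda_i-\lambda_j-1}\frac{[q^ht^{j-i+1}]}{[q^ht^{j-i}]},\tag{3.1}$$

$$p_{\pm1}\tilde P_\lambda=\sum_iQ_i^\pm\tilde P_{\lambda\pm\mathbf e_i},\qquad Q_i^\pm=\prod_{j\ne i}\frac{[t(z_i/z_j)^{\pm1}]}{[(z_i/z_j)^{\pm1}]}.\tag{3.2}$$

Terms with a non-dominant index are always omitted. The lower sign in (3.2) follows from the upper one by inverting the variables.

For a Laurent polynomial $\psi(\zeta)$ define

$$D[\psi]=\sum_{i=1}^N\psi(q^{1/2}y_i)\prod_{j\ne i}\frac{t^{1/2}y_i-t^{-1/2}y_j}{y_i-y_j}\;T_i,$$

where $T_i$ replaces $y_i$ by $qy_i$. For $f\in V$, the function $D[\psi]f$ is an antisymmetric Laurent polynomial divided by the Vandermonde product. Hence $D[\psi]$ preserves $V$. If $\psi$ has coefficients in $\mathcal O$, then $t^{(N-1)/2}D[\psi]$ preserves $V_{\mathcal O}$.

The operator $D[1]$ is Macdonald's, and $D[1]P_\lambda=(\sum_iz_i)P_\lambda$. From the definition,

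$$D[\psi]\,p_{\pm1}-p_{\pm1}D[\psi]=\pm[q]\,D[\zeta^{\pm1}\psi].$$

Taking $\psi=1$ gives

$$D[\zeta^{\pm1}]\tilde P_\lambda=\sum_iq^{\pm1/2}z_i\,Q_i^\pm\tilde P_{\lambda\pm\mathbf e_i}.\tag{3.3}$$

Let $X$ be multiplication by $p_1-p_{-1}$. The same commutation rule shows that, for a functional $L$ and a scalar $\nu$,

$$LX=\nu L\quad\Longrightarrow\quad LD[\psi]\,(X-\nu)=[q]\,LD[(\zeta+\zeta^{-1})\psi].\tag{3.4}$$

### 3.2 The characterisation

Let $t_0,t_1$ be any nonzero numbers in $[-1,1]$, and let $t_2=-t_3=c\sqrt t$ with $0\le c\le1$. This includes the sets I and II. Put

$$\pi=\prod_{r\in R}t_r^{-1},\qquad \nu=\sum_{r\in R}(t_r^{-1}-t_r),\qquad \Psi(\zeta)=\zeta^{-1}\Big(1-\frac t{q\zeta^2}\Big)\prod_{r=0}^3\big(1-t_rq^{-1/2}\zeta\big).$$

**Theorem 3.** *The functional $I_R$ is the unique bounded functional $L$ with $L(1)=1$ and*

$$LE=\pi L,\qquad LX=\nu L,\qquad LD[\Psi]=0.\tag{3.5}$$

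*Moreover, define $h_j(\alpha)$ by $h_{-1}=0$, $h_0=1$ and $h_{j+1}=\alpha h_j-t_0t_1(1-q^j)h_{j-1}$. Then*

$$I_R(P_\lambda)\big|_{t=0}=\pi^{\lambda_1}\prod_{i=1}^{N-1}h_{\lambda_i-\lambda_{i+1}}(\alpha_i),\qquad \alpha_i=\begin{cases}t_0+t_1,&N-i\text{ odd},\\1+t_0t_1,&N-i\text{ even}.\end{cases}\tag{3.6}$$

For $R=\emptyset$, formula (3.6) recovers the Rogers–Szegő coefficients of [RW].

*Proof.* **Step 1: $I_R$ is bounded.** Let $f$ be a monomial symmetric Laurent polynomial. For real $0<t<1$, the number $|I_R(f)|$ is at most the maximum modulus on the torus of the function being averaged. This maximum does not depend on $t$. If $|t_0|=1$ or $|t_1|=1$, the same bound follows by a limit, for all but finitely many $t$. So $I_R(f)$, a rational function of $\sqrt t$, has no pole at $0$. Thus $I_R(V_{\mathcal O})\subseteq\mathcal O$.

**Step 2: $I_R$ satisfies (3.5).** The first two equations hold pointwise on the set over which we average. By rationality, it suffices to prove the third for real $f$, $0<t<1$ and generic $t_0,\dots,t_3\in(-1,1)$.

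Evaluate $t^{(N-1)/2}D[\Psi]f$ at the point that appears in the definition of $I_R$. The terms with $y_i=t_r^{-1}$ vanish, because $\Psi(q^{1/2}/t_r)=0$. By symmetry, the other $2M$ terms have equal integrals. With $v=v_1$ and $\zeta=q^{1/2}v$, the term with $y_i=v$ is

$$g(\zeta)\cdot\zeta^{-1}\frac{\prod_r(1-t_r^Rv)}{1-v^2}\prod_{j\ge2}\frac{(1-tvv_j)(1-tv/v_j)}{(1-vv_j)(1-v/v_j)},$$

where

$$g(\zeta)=(1-t\zeta^2/q)(1-t\zeta^{-2}/q)\,f(q^{1/2}\zeta,q^{1/2}\zeta^{-1},v_2,v_2^{-1},\dots)=g(\zeta^{-1}).$$

Multiply by the density $\Delta$ with parameters $\mathbf t^R$. Up to a factor independent of $v$, the result is

$$g(\zeta)\,(\zeta^{-1}-\zeta)\,\frac{(q\zeta^{\pm2};q)_\infty}{\prod_r(q^{1/2}t_r^R\zeta^{\pm1};q)_\infty}\prod_{j\ge2}\frac{(q^{1/2}\zeta^{\pm1}v_j^{\pm1};q)_\infty}{(q^{1/2}t\zeta^{\pm1}v_j^{\pm1};q)_\infty}.$$

This is holomorphic on $q^{1/2}\le|\zeta|\le1$ and changes sign under $\zeta\mapsto\zeta^{-1}$. Moving the contour from $|\zeta|=q^{1/2}$ to $|\zeta|=1$ shows that its integral against $d\zeta/\zeta$ is zero.

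**Step 3: reduction modulo $\tau$.** Let $L$ satisfy (3.5), with $L(V_{\mathcal O})\subseteq\mathcal O$. Put $\varphi(\lambda)=L(P_\lambda)|_{\tau=0}$. On functions of dominant weights of length $N$, define

$$U_i\varphi(\lambda)=(1-q^{\lambda_{i-1}-\lambda_i})\,\varphi(\lambda+\mathbf e_i),\qquad W_i\varphi(\lambda)=(1-q^{\lambda_i-\lambda_{i+1}})\,\varphi(\lambda-\mathbf e_i),$$

where the prefactor is $1$ for $U_1$ and for $W_N$. By (3.1) and (3.2), these prefactors are the Pieri coefficients in the basis $P_\lambda$ at $t=0$. So $LX=\nu L$ gives $\sum_i(U_i-W_i)\varphi=\nu\varphi$.

Modulo $\tau$ we have $\Psi\equiv\zeta^{-1}-(t_0+t_1)q^{-1/2}+t_0t_1q^{-1}\zeta$. Also $t^{(N-1)/2}z_i\equiv0$ for $i<N$, while $t^{(N-1)/2}z_N=q^{\lambda_N}$. Hence (3.3) and $LD[\Psi]=0$ give the first equation below. Substituting it into the previous relation gives the second:

$$W_N\varphi=\alpha\varphi-\beta U_N\varphi,\qquad\sum_{i<N}(U_i-W_i)\varphi+\gamma U_N\varphi=\delta\varphi.\tag{3.7}$$

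Here $\alpha=t_0+t_1$, $\beta=t_0t_1$, $\gamma=1+t_0t_1$ and $\delta=\nu+t_0+t_1$.

We solve (3.7) for arbitrary constants $\alpha,\gamma,\delta$. Let $N\ge2$, and write $\bar\lambda=(\lambda_1,\dots,\lambda_{N-1})$ and $j=\lambda_{N-1}-\lambda_N$. The first equation gives

$$\varphi(\lambda)=h_j(\alpha)\,\bar\varphi(\bar\lambda),\qquad\text{where }\bar\varphi(\bar\lambda)=\varphi(\lambda_1,\dots,\lambda_{N-1},\lambda_{N-1}).$$

Put $g_j=(1-q^j)h_{j-1}$. Then

$$U_{N-1}\varphi=(\alpha h_j-\beta g_j)U_{N-1}\bar\varphi,\qquad W_{N-1}\varphi=g_jW_{N-1}\bar\varphi,\qquad U_N\varphi=g_j\bar\varphi,$$

where the operators on the right act in length $N-1$. The second equation of (3.7) becomes

$$h_j\Big(\sum_{i<N-1}(U_i-W_i)\bar\varphi+\alpha U_{N-1}\bar\varphi-\delta\bar\varphi\Big)+g_j\Big(\gamma\bar\varphi-\beta U_{N-1}\bar\varphi-W_{N-1}\bar\varphi\Big)=0.$$

The brackets do not depend on $j$. Since $(h_0,g_0)=(1,0)$ and $g_1\ne0$, both brackets vanish. So $\bar\varphi$ satisfies (3.7) in length $N-1$, with $\alpha$ and $\gamma$ interchanged. By induction and $LE=\pi L$,

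$$\varphi(\lambda)=\varphi(0)\,\pi^{\lambda_1}\prod_{i=1}^{N-1}h_{\lambda_i-\lambda_{i+1}}(\alpha_i).\tag{3.8}$$

Taking $L=I_R$ proves (3.6).

**Step 4: uniqueness.** Suppose two bounded solutions with value $1$ at $1$ have a nonzero difference $L$. Multiply $L$ by a power of $\tau$ so that $L(V_{\mathcal O})$ lies in $\mathcal O$ but not in $\tau\mathcal O$. Then $\varphi\ne0$ and $\varphi(0)=0$, which contradicts (3.8). ∎

## 4. Solving the equations by residues

Put $A=q^{1/2}+q^{-1/2}$ and $B=q^{1/2}t^{-1}+q^{-1/2}t$. For dominant $\lambda\in\mathbb Z^N$ put

$$\epsilon_i=(-1)^{\lambda_i-i+1},\quad d=\sum_i\epsilon_i,\quad\omega=\prod_iz_i^{\epsilon_i/2},\quad Y=\sum_i\epsilon_iz_i,\quad Z=\sum_iz_i.$$

The monomial $z_i/z_j$ is even exactly when $\epsilon_i=\epsilon_j$. If $\epsilon_i=\sigma$ and $u=q^{\pm1/2}z_i$, then the move $\lambda\mapsto\lambda\pm\mathbf e_i$ acts by

$$d\mapsto d-2\sigma,\qquad\omega\mapsto u^{-\sigma}\omega,\qquad Y\mapsto Y-\sigma Au.\tag{4.1}$$

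Define

$$C(\lambda)=\prod_{i<j}\prod_{h=0}^{\lambda_i-\lambda_j-1}G(q^ht^{j-i}),\qquad G(\rho)=\begin{cases}[\rho]\,[q\rho/t],&\rho\text{ odd},\\ 1/\big([q\rho]\,[t\rho]\big),&\rho\text{ even}.\end{cases}$$

Every factor of $C(\lambda)$ is finite and nonzero. For $\sigma=\pm1$ define the rational function

$$F_\sigma(u)=\frac{\prod_{j:\,\epsilon_j=-\sigma}(u/z_j+z_j/u-B)}{\prod_{j:\,\epsilon_j=\sigma}(u/z_j+z_j/u-A)}.$$

Its expansions at $\infty$ and at $0$ begin

$$\begin{aligned}F_\sigma&=\omega^{2\sigma}u^{-\sigma d}\Big(1+\Big(\frac{A-B}2Z+\sigma\frac{A+B}2Y\Big)u^{-1}+O(u^{-2})\Big),\\ F_\sigma&=\omega^{-2\sigma}u^{\sigma d}\big(1+O(u)\big).\end{aligned}\tag{4.2}$$

Write $\mathrm{CT}_\infty$ and $\mathrm{CT}_0$ for the constant terms of expansions at these two points.

**Lemma 4.** *For $e\in\mathbb Z$ and $\sigma=\pm1$,*

$$\sum_{i:\,\epsilon_i=\sigma}\ \sum_\pm\pm(q^{\pm1/2}z_i)^e\,Q_i^\pm\,\frac{C(\lambda\pm\mathbf e_i)}{C(\lambda)}=[q]\,(\mathrm{CT}_\infty-\mathrm{CT}_0)\big(u^eF_\sigma(u)\big).$$

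*Proof.* Fix $i$ with $\epsilon_i=\sigma$, fix a sign, and put $\rho_j=(z_i/z_j)^{\pm1}$. Suppose that $\lambda\pm\mathbf e_i$ is dominant. For each $j\neq i$, the move either inserts a factor $G(\rho_j)$ into $C$ or deletes a factor $G(1/(q\rho_j))$. Since $G(\rho)\,G(1/(q\rho))=1$, we get $C(\lambda\pm\mathbf e_i)/C(\lambda)=\prod_{j\ne i}G(\rho_j)$. Therefore

$$Q_i^\pm\,\frac{C(\lambda\pm\mathbf e_i)}{C(\lambda)}=\frac{\prod_{\epsilon_j=-\sigma}[t\rho_j]\,[q\rho_j/t]}{\prod_{\epsilon_j=\sigma,\ j\ne i}[\rho_j]\,[q\rho_j]}.\tag{4.3}$$

If $\lambda\pm\mathbf e_i$ is not dominant, then $j=i\mp1$ has $\rho_j=t^{-1}$ and $\epsilon_j=-\sigma$. The right side of (4.3) is then $0$, in agreement with omitting the term.

At $u=q^{\pm1/2}z_i$ we have

$$[t\rho_j]\,[q\rho_j/t]=u/z_j+z_j/u-B,\qquad[\rho_j]\,[q\rho_j]=u/z_j+z_j/u-A.$$

At the same point, $(u/z_i+z_i/u-A)^{-1}\,du/u$ has residue $\pm1/[q]$. So the right side of (4.3) is $\pm[q]$ times the residue of $F_\sigma(u)\,du/u$ there.

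The points $q^{\pm1/2}z_i$ with $\epsilon_i=\sigma$ are distinct, and they include all poles of $F_\sigma$ other than $0$ and $\infty$. The residue theorem completes the proof. ∎

For a function $\phi$ on dominant weights, define a functional $L[\phi]$ by

$$L[\phi]\big(\tilde P_\lambda\big)=C(\lambda)\,\phi(\lambda).$$

For integers $r,s$, let $\chi_{r,s}$ equal $\omega^s$ when $d=r$ and $0$ otherwise. Put $L_{r,s}=L[\chi_{r,s}]$.

**Lemma 5.** *Each $L_{r,s}$ is bounded, and $L_{r,s}E=q^{rs/2}L_{-r,-s}$.*

*Proof.* By (3.1), $L_{r,s}(P_\lambda)=\Gamma(\lambda)\chi_{r,s}(\lambda)$, where

$$\Gamma(\lambda)=P_\lambda^\circ\,C(\lambda)=\prod_{i<j}\ \prod_{\substack{\rho=q^ht^{j-i}\\0\le h<\lambda_i-\lambda_j}}\begin{cases}[t\rho]\,[q\rho/t],&\rho\text{ odd},\\1/\big([\rho]\,[q\rho]\big),&\rho\text{ even}.\end{cases}\tag{4.4}$$

For fixed $i<j$, the two kinds of factor have $t$-adic orders $-(j-i)$ and $j-i$, and they alternate as $h$ increases. So the order of $\Gamma(\lambda)$ is bounded independently of $\lambda$. The same is true of the order of $\omega$. This proves boundedness.

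Next, $E\tilde P_\lambda=\tilde P_{\lambda+(1^N)}$. This shift fixes $C$ and sends $(d,\omega)$ to $(-d,\,q^{-d/2}\omega^{-1})$, which gives the second claim. ∎

Write $X_0=X$ and $X_1=D[\zeta-\zeta^{-1}]$.

**Proposition 6.**

1. *$L_{0,0}X_0=L_{0,0}X_1=0$.*
2. *For $r=\pm1$, we have $L_{r,-r}X_0=-[q]\,L_{-r,r}$ and $L_{r,-r}X_1=0$.*
3. *If $|r|+|s|=1$, then $L_{r,s}X_0=0$ and $L_{r,s}D[\psi_*]=0$, where*

$$\psi_*=\zeta^3-(q+t^{-1}+tq^{-1})\,\zeta+(q^{-1}+t+qt^{-1})\,\zeta^{-1}-\zeta^{-3}.$$

*Proof.* Let $e\in\{0,1\}$. By (3.2), (3.3), (4.1) and Lemma 4,

$$L_{r,s}X_e=[q]\sum_{\sigma=\pm1}L\Big[\chi_{r+2\sigma,s}\cdot(\mathrm{CT}_\infty-\mathrm{CT}_0)\big(u^{e-\sigma s}F_\sigma\big)\Big].\tag{4.5}$$

When $d=r+2\sigma$, (4.2) shows that the leading exponents of $u^{e-\sigma s}F_\sigma$ are

$$e-2-\sigma(r+s)\ \text{ at }\infty,\qquad\qquad e+2+\sigma(r-s)\ \text{ at }0.$$

The point $\infty$ contributes nothing if the first exponent is negative. The point $0$ contributes nothing if the second is positive. This proves part 1.

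In part 2 the only contribution comes from $u=0$, with $e=0$ and $\sigma=-r$. The constant term there is $\omega^{2r}$, which gives the claim.

For part 3 put $L=L_{r,s}$ and $\eta=r+s\in\{1,-1\}$. Since $|r-s|=1$, the point $0$ never contributes. The point $\infty$ contributes only for $e=1$ and $\sigma=-\eta$. Hence

$$LX_0=0,\qquad LX_1=[q]\,L_{r-2\eta,\,s-2\eta}.\tag{4.6}$$

Now apply (4.5) to $L_{r-2\eta,s-2\eta}X_0$. Again $0$ does not contribute. The exponent at $\infty$ is $3\sigma\eta-2$, so only $\sigma=\eta$ contributes, through the second term of (4.2). Since $L[\chi_{r,s}Z]=LD[1]$, we obtain

$$LX_1X_0=[q]^2\Big(\frac{A-B}2\,LD[1]+\eta\,\frac{A+B}2\,L[\chi_{r,s}Y]\Big).\tag{4.7}$$

By (4.1), $L[\chi_{r,s}Y]\,X_0$ is given by the right side of (4.5) with $u^e$ replaced by $Y-\sigma Au$. As in (4.6), the term $Y$ contributes nothing, and the term $-\sigma Au$ contributes only for $\sigma=-\eta$. Thus

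$$L[\chi_{r,s}Y]\,X_0=\eta A\,LX_1.$$

Compose (4.7) with $X_0$, and use this identity and (3.4) with $\nu=0$. The result is $LD[\psi]=0$ for

$$\psi=(\zeta-\zeta^{-1})\Big((\zeta+\zeta^{-1})^2-\frac{A(A+B)}2\Big)-\frac{[q]\,(A-B)}2\,(\zeta+\zeta^{-1}).$$

Since $A\pm[q]=2q^{\pm1/2}$, the coefficients of $\zeta$ and $\zeta^{-1}$ in $\psi$ are

$$1-Aq^{1/2}-Bq^{-1/2}=-(q+t^{-1}+tq^{-1}),\qquad -1+Aq^{-1/2}+Bq^{1/2}=q^{-1}+t+qt^{-1}.$$

Hence $\psi=\psi_*$. ∎

## 5. Proof of Theorem 2

**Identifying the functionals.** For parameter set I,

$$\Psi=(\zeta^{-1}-\zeta)(1-t\zeta^2/q)(1-t\zeta^{-2}/q).$$

This is $\zeta-\zeta^{-1}$ times a polynomial in $\zeta+\zeta^{-1}$. So by (3.4), the equations $LX=\nu L$ and $LX_1=0$ imply $LD[\Psi]=0$. For parameter set II,

$$\Psi=\zeta^{-1}(1-t\zeta^{-2}/q)(1-\zeta^2/q)(1-t\zeta^2)=(t/q)\,\psi_*.$$

At $\lambda=0$ we have $C=1$. There $(d,\omega)=(0,t^{m/2})$ if $N=2m$, and $(d,\omega)=(1,1)$ if $N=2m+1$. By Lemma 5 and Proposition 6, each functional in the table below is bounded, takes the value $1$ at $1$, and satisfies (3.5). By Theorem 3 it equals $I_R$.

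| $\mathbf t$ | $R$ | $(\pi,\nu)$ | $I_R$ |
|---|---|---|---|
| I | $\emptyset$ | $(1,0)$ | $L_{0,0}$ |
| I | $\{1\}$ | $(-q^{-1/2},[q])$ | $L_{1,-1}-L_{-1,1}$ |
| II | $\emptyset$ | $(1,0)$ | $(L_{0,1}+L_{0,-1})/(t^{m/2}+t^{-m/2})$ |
| II | $\{0,1\}$ | $(-1,0)$ | $(L_{0,1}-L_{0,-1})/(t^{m/2}-t^{-m/2})$ |
| II | $\{1\}$ | $(-1,0)$ | $L_{1,0}-L_{-1,0}$ |

It remains to express $d$, $\omega$ and $\Gamma$ in terms of cells when $\lambda$ is a partition.

**The 2-core.** Let $b=\sum_{\square\in\lambda}(-1)^{a'+l'}$. Removing a domino does not change $b$. On the 2-cores $\emptyset,(1),(2,1),(3,2,1),\dots$ it takes the values $0,1,-1,2,\dots$. So $b=0$ exactly for 2-core $\emptyset$, and $b=1$ exactly for 2-core $(1)$.

Build $\lambda$ one cell at a time. Adding a cell is the move (4.1) with $\sigma=(-1)^{a'+l'}$ and $u=q^{a'+1/2}t^{(N-1)/2-l'}$. Hence

$$d(\lambda)=d(0)-2b,\qquad\omega(\lambda)=\omega(0)\,\big(q^{1/2}t^{(N-1)/2}\big)^{-b}\,\theta^{-1}.\tag{5.1}$$

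**The hook product.** Treat $q$ and $t$ as indeterminates, and let

$$S=\sum_{i<j}\ \sum_{0\le h<\lambda_i-\lambda_j}q^ht^{j-i}.$$

Consider the cell in row $i$ with arm $a$ and leg $l$. Then $a<\lambda_i-\lambda_j$ holds exactly when $j>i+l$. Sum over $j\le N$, and note that $a$ and $a'$ take the same values along a row. This gives

$$H:=(t-1)S=\sum_{\square\in\lambda}\big(q^{a'}t^{N-l'}-q^at^{l+1}\big).$$

For an integer combination of monomials different from $1$, put $\{\sum c_uu\}=\prod[u]^{c_u}$. Let subscripts e and o denote even and odd parts. Then (4.4) says that

$$\Gamma(\lambda)=\{(t+q/t)S_{\rm o}-(1+q)S_{\rm e}\}.$$

Since $H_{\rm e}=tS_{\rm o}-S_{\rm e}$ and $H_{\rm o}=tS_{\rm e}-S_{\rm o}$, it follows that

$$\Gamma(\lambda)=\{H_{\rm e}-(q/t)H_{\rm o}\}=\prod_{\square\in\lambda}\frac{[q^{a'}t^{N-l'}]_{\rm e}\,[q^{a+1}t^l]_{\rm o}}{[q^{a'+1}t^{N-l'-1}]_{\rm o}\,[q^at^{l+1}]_{\rm e}}=w_{\lambda',N}(t,q).\tag{5.2}$$

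Substitute (5.1) and (5.2) into $L_{r,s}(P_\lambda)=\Gamma(\lambda)\chi_{r,s}(\lambda)$. The table above then becomes the table of Theorem 2. This proves Theorem 2, and with it Theorem 1. ∎

## 6. Limiting cases

### 6.1 The Jouhet–Zeng theorem

Fix $0<t<1$ and let $q\to0$ in Theorem 1(a), with $\varepsilon=1$, and in Theorem 1(b).

*Left sides.* For $(t_0,t_1)=(1,-1)$, every $\alpha_i$ in (3.6) is $0$. After interchanging $q$ and $t$, the number $h_j$ equals $(t;t^2)_{j/2}$ for even $j$ and $0$ for odd $j$. By (2.1), the coefficients of $P_\lambda$ in (a) and (b) tend to

$$\frac{1+(-1)^{\lambda_1'}}2\prod_{i<k}h_{m_i(\lambda)}\qquad\text{and}\qquad(-1)^{|\lambda|+\lambda'_1}\prod_{i<k}h_{m_i(\lambda)}.$$

So the left side of (a), and the even-degree part of the left side of (b), tend to the left side of (1.1).

*Right sides.* By (2.1), the coefficients of $\mathcal K_m(\mathbf t)$ are averages against $\Delta$ with $q$ and $t$ interchanged. By dominated convergence they are continuous on the region $0\le q<1$, $0\le t_0\le1$, $-1\le t_1\le0$, $|t_2|,|t_3|<1$. Macdonald's formula for Hall–Littlewood polynomials of type $\mathrm{BC}_n$ (see [RW, Ch. 2]) gives

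$$\mathcal K_m(t_0,t_1,0,0)\big|_{q=0}=\sum_{\xi\in\{\pm1\}^n}\Phi(x^\xi)\prod_i\frac{(1-t_0x_i^{\xi_i})(1-t_1x_i^{\xi_i})}{1-x_i^{2\xi_i}}\,x_i^{m(1-\xi_i)}$$

for $m\ge1$, and also for $m=0$ when $t_0t_1=0$.

Write $\Omega_\xi=\Phi(x^\xi)\prod_ix_i^{k(1-\xi_i)/2}$. The right side of (a) tends to $\frac12\sum_\xi(1+\xi_1\cdots\xi_n)\,\Omega_\xi$. The right side of (b) tends to $\sum_\xi\Omega_\xi$, and since $k$ is odd there, its even-degree part is the sum over $\xi_1\cdots\xi_n=1$. This proves (1.1) for all $k$.

Finally, take (1.1) in $n+1$ variables and set $x_{n+1}=1$. The right side becomes that of (1.2). On the left use the branching rule [Mac, III.5]

$$P_\lambda(x,1;0,t)=\sum_{\mu}P_\mu(x;0,t)\prod_{j:\ m_j(\mu)=m_j(\lambda)+1}\big(1-t^{m_j(\mu)}\big),$$

where $\lambda/\mu$ runs over horizontal strips. Each $\mu$ arises from exactly one $\lambda$ with even columns, namely $\lambda'_j=2\lceil\mu'_j/2\rceil$. The resulting coefficient of $P_\mu$ is $\prod_{j<k}(t;t^2)_{\lceil m_j(\mu)/2\rceil}$. This is (1.2).

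### 6.2 The unbounded identities

For $\lambda$ with empty 2-core, let

$$\kappa_\lambda=\prod_{(i,j)\in\lambda}\big(q^{1-\lambda_i}t^{i-1}\big)^{(-1)^{a+l}}\cdot\frac{\prod_{a+l\text{ even}}(1-q^at^{l+1})}{\prod_{a+l\text{ odd}}(1-q^{a+1}t^l)}.$$

This is the coefficient $\kappa^{(1)}_\lambda(q,t)$ of [LRW].

**Corollary 7.** *With both sums over all partitions with empty 2-core,*

$$\sum_\lambda\kappa_\lambda P_\lambda=\prod_i\frac{(tx_i^2;q^2)_\infty}{(x_i^2;q^2)_\infty}\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty},$$

$$\sum_\lambda\vartheta_\lambda\kappa_\lambda P_\lambda=\prod_i\frac{(qtx_i^2;q^2)_\infty}{(qx_i^2;q^2)_\infty}\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.$$

*Proof.* Take $0<q<1$, and let $m\to\infty$ coefficientwise in (c) and in (a) with $\varepsilon=1$. On the right use [RW, (2.6.9)]:

$$\lim_{m\to\infty}\mathcal K_m(\mathbf t)=\prod_i\frac{(t_0x_i,t_1x_i,t_2x_i,t_3x_i;q)_\infty}{(x_i^2;q)_\infty}\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.$$

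If the 2-core is empty, half of the cells have $a'+l'$ even and half have $a+l$ even. Since $[u]=-u^{-1/2}(1-u)$, the limit of $w_{\lambda,2m}$ is the quotient of hook products in $\kappa_\lambda$ times the monomial

$$\vartheta_\lambda^{-1/2}\prod_{\square\in\lambda}(q^at^l)^{-(-1)^{a+l}/2}.$$

By [LRW, Lemma 2.2], $\sum_\square(-1)^{a'+l'}l'=-\sum_\square(-1)^{a+l}(l+2l')$ for such $\lambda$. This identity and its conjugate show that the monomial is the one in $\kappa_\lambda$. ∎

### 6.3 The vanishing fails for general parameters

For $q=t$, the 2-core vanishing of $I_\emptyset(P_\lambda)$ holds for all $\mathbf t=(\pm\alpha,\pm\beta)$ [LRW, Proposition 9.3]. This does not extend to general $t$.

Take $M=2$, fix $\alpha,\beta\in(-1,1)$, and let $t\to1$. Then $P_{(3,2,1)}$ becomes a monomial symmetric function, and $v_1,v_2$ become independent with vanishing odd moments. So $I_\emptyset(P_{(3,2,1)})\to8\mu^2$, where $\mu$ is the mean of $v_1^2$. At $\alpha=\beta=0$ one has $\mu=-(1+q)/2\ne0$, although $(3,2,1)$ is a nonempty 2-core. Some restriction on the parameters, as in Theorem 2, is therefore necessary.
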